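# A short proof that k-clock determinisability of one-clock timed automata is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente, Lasota and Piórkowski proved that it is decidable whether a one-clock nondeterministic timed automaton is equivalent to a deterministic one with $k$ clocks, with or without a prescribed bound on the constants. We give a short elementary proof. A convexity argument bounds the constants of the deterministic automaton, and a count of residual languages bounds its locations. The proof needs no least supports, extra clock, separability theorem or games. Both bounds hold for input automata with any number of clocks.

## 1. Introduction

A timed automaton *has constant $c$* if all integers in its guards have absolute value at most $c$. Automata have no ε-transitions. We reprove the main theorem of [5, 6].

**Theorem 1** (Clemente, Lasota, Piórkowski). *Given a nondeterministic one-clock timed automaton $A$ and $k,c\in\mathbb N$, it is decidable*

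- *(a) whether $L(A)$ is recognised by a deterministic timed automaton with $k$ clocks;*
- *(b) whether $L(A)$ is recognised by a deterministic timed automaton with $k$ clocks and constant $c$.*

### Previous work

Both problems are undecidable for two-clock inputs [8, 11, 6]. For one-clock inputs, determinisability is undecidable when $k$ is not prescribed, and problems (a) and (b) are not primitive recursive [6].

The only proof of Theorem 1 that I know of is that of [5, 6]. It has three parts.

1. A least-support theorem for timed automorphisms, proved by decomposing automorphisms [6, §6].
2. A determinisation through three successive infinite transition systems [6, §7]. It applies to automata that reset some clock at every step. This costs a clock, so the result has $k+1$ clocks.
3. To return to $k$ clocks and impose the constant $c$, a call to the deterministic separability theorem of [4]. That theorem is proved through timed synthesis games and the Büchi–Landweber theorem.

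### What is new

We replace all three parts by a direct proof of one statement.

**Theorem 2.** *Suppose that a timed language $L$ is recognised by each of the following timed automata:*

- *a diagonal-free automaton $A$ with $n$ locations, $\ell$ clocks and constant $m$;*
- *a deterministic automaton $B$ with $k$ clocks;*
- *an automaton $C$ with constant $c$.*

*Then $L$ is recognised by a deterministic timed automaton with $k$ clocks, constant $c$, and at most $N=2^{(n+1)r}$ locations, where*
$$r=\big((2M+2)(k+\ell)\big)^{k+\ell},\qquad M=\max(m,c).$$

The bound $N$ does not depend on the sizes of $B$ and $C$, or on the constants of $B$. In particular, a deterministic automaton can never save clocks by using larger constants than the language requires. The characterisation in [6, §7] proves this for one-clock inputs and always-resetting outputs, with a smaller location bound in that setting. I am not aware of an earlier proof of the general statement.

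The proof of Theorem 2 uses no outside results. To deduce Theorem 1 we use only the following classical equivalence test, which [5, 6] also use.

**Fact E.** *Given a one-clock timed automaton $A$ and a deterministic timed automaton $D$, it is decidable whether $L(A)=L(D)$.*

Inclusion of a timed automaton in a one-clock automaton is decidable by Ouaknine and Worrell [10]. Inclusion in a deterministic automaton is decidable by Alur and Dill [1]. Diagonal atoms can first be removed, preserving determinism, by storing their truth values in the location [2]. Some ingredient of this kind is unavoidable, because one-clock universality reduces to both (a) and (b) [6, §8].

**Proof of Theorem 1.** Let $A$ have constant $m$. Since $A$ has one clock, we may assume that it is diagonal-free.

(b) If a suitable $B$ exists, Theorem 2 with $C=B$ gives one with at most $N$ locations. Up to renaming and propositional equivalence of guards, there are finitely many deterministic automata with $k$ clocks, constant $c$ and at most $N$ locations. List them, and test each with Fact E.

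(a) By Theorem 2 with $C=A$, the answer to (a) equals the answer to (b) for $c=m$. ∎

### Borrowed ideas

The plan of bounding and then enumerating comes from [5, 6]. So does the description of residuals by invariant sets of configurations of $A$. The valuation $v$ in §3.2 is a variant of the "greedy resetting" of those papers. Timed automorphisms come from [3]. Treating resets as a function of the input word also appears, for one clock, in [7]. Building locations from residuals is the Myhill–Nerode idea.

## 2. Definitions

We use the model of [6]. A *timed word* over a finite alphabet is a sequence $(a_1,t_1)\cdots(a_s,t_s)$ with real timestamps $0\le t_1\le\dots\le t_s$. The empty word is $\varepsilon$.

A *timed automaton* has finitely many locations, some initial and some final, finitely many clocks, and finitely many rules $(p,a,\varphi,Y,q)$. Here $p,q$ are locations, $a$ is a letter, and $Y$ is a set of clocks. The *guard* $\varphi$ is a Boolean combination of atoms $x\bowtie z$ and $x-y\bowtie z$, where $x,y$ are clocks, $z\in\mathbb Z$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. The automaton is *diagonal-free* if it has no atoms of the second kind.

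A *configuration* $(p,u)$ is a location together with a vector of nonnegative clock values. Waiting $d\ge0$ time units leads to $(p,u+d)$. If $u$ satisfies $\varphi$, the rule above reads $a$ and leads to $(q,u[Y:=0])$.

We write $L_A(p,u)$ for the set of timed words that can take $A$ from $(p,u)$, starting at time $0$, to a final location. The language $L(A)$ is the union of the $L_A(p,\mathbf 0)$ over initial $p$.

An automaton is *deterministic* if it has one initial location, and any two rules with the same source, the same letter and jointly satisfiable guards have the same $Y$ and the same target.

## 3. Proof of Theorem 2

Fix $L,A,B,C$ as in the theorem. By adding a rejecting sink, assume that $B$ has a run on every timed word.

For a vector $u$, let $\operatorname{cap}u$ be obtained by replacing every entry greater than $c$ by $\infty$.

### 3.1 Histories

A *history* $h$ consists of letters $a_1,\dots,a_s$ and *ages*
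$$\tau_0\ge\tau_1\ge\dots\ge\tau_s\ge0.$$
It records that the run began $\tau_0$ time units ago (event $0$) and that $a_i$ was read $\tau_i$ time units ago (event $i$). We regard event $0$ as resetting all clocks. Operations on vectors, such as $\operatorname{cap}$, act on the ages of a history.

Every history is obtained from the empty history $h_\varepsilon$, which has $s=0$ and $\tau_0=0$, by two operations:

- $h+d$ adds $d\ge0$ to all ages;
- $ha$ appends the letter $a$ with age $0$.

For a timed word $w$, let $h\cdot w$ be the word $(a_1,\tau_0-\tau_1)\cdots(a_s,\tau_0-\tau_s)$ followed by $w$ with its timestamps increased by $\tau_0$. The *residual* of $h$ is
$$L_h=\{w : h\cdot w\in L\}.$$
The language $L_h$ determines $L_{h+d}$ and $L_{ha}$. For any automaton recognising $L$, it is the union of the languages of the configurations that the automaton can be in after $h$.

Histories $g,h$ have the same *shape*, written $g\sim h$, if they have the same letters and each difference $\tau_i-\tau_j$ compares with each integer in the same way ($<$, $=$ or $>$) in both. Note that $h+d\sim h$.

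Give a letter of $w$ with timestamp $t$ the age $-t$. In a run on $h\cdot w$, the value of a clock at a letter is the age of its last reset minus the age of that letter. Hence:

> **(∗)** Every atom tested in a run compares a difference of two ages with an integer of the automaton. So a run remains a run, with the same rules, under any change of ages that preserves these comparisons.

This also holds for runs from a configuration $(p,u)$, if clock $x$ is regarded as last reset at age $u(x)$. We record two consequences.

**(1)** *If $g\sim h$, then $B$ visits the same locations and makes the same resets on $g$ and on $h$. In particular, $\varepsilon\in L_g$ if and only if $\varepsilon\in L_h$.*

**(2)** *If $g\sim h$ and $\operatorname{cap}g=\operatorname{cap}h$, then $L_g=L_h$.*

For (1), apply (∗) to $B$. For (2), apply (∗) to $C$ on $g\cdot w$ and $h\cdot w$. Differences between two past events compare with integers in the same way. Differences between two letters of $w$ are equal. The time from a past event to a letter of $w$ is either the same in both words or greater than $c$ in both.

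### 3.2 Clock values above c do not matter

Partition the events of a history into *blocks*: two events are in the same block if their ages differ by an integer. A clock $x$ of $B$ *holds* the block containing the event at which $B$ last reset $x$. Define a valuation of the $k$ clocks by
$$v(h)(x)=\text{the age of the latest event in the block held by }x.$$

By (1), the index of this event depends only on the shape of $h$. The actual value of $x$ in $B$ exceeds $v(h)(x)$ by an integer that also depends only on the shape. So the shape and $v(h)$ together determine the configuration of $B$, which gives:

**(3)** *If $g\sim h$ and $v(g)=v(h)$, then $L_g=L_h$.*

Moreover, $v$ evolves as clock values do:

**(4)** *$v(h_\varepsilon)=\mathbf 0$, $\;v(h+d)=v(h)+d$, and $v(ha)=v(h)[Y:=0]$ for some set $Y$ depending on $h$ and $a$.*

For the last equation, let $Y$ be the set of clocks that, in $ha$, hold the block of the new event. Any other clock was not reset by $B$ at that event, and its block is unchanged.

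The key lemma combines (2) and (3).

**Lemma 3.** *If $g\sim h$ and $\operatorname{cap}v(g)=\operatorname{cap}v(h)$, then $L_g=L_h$.*

*Proof.* For $\lambda\in[0,1]$, let $h_\lambda=(1-\lambda)g+\lambda h$. The histories of a given shape are defined by linear equalities and inequalities, so each $h_\lambda$ is a history of the same shape as $g$ and $h$. All these histories have the same blocks, held by the same clocks, and $v(h_\lambda)=(1-\lambda)v(g)+\lambda v(h)$. The hypothesis therefore gives:

> (†) For each clock $x$, the function $\lambda\mapsto v(h_\lambda)(x)$ is either constant or everywhere greater than $c$.

Since $[0,1]$ is connected, it suffices to show that $\lambda\mapsto L_{h_\lambda}$ is locally constant.

Fix $\lambda$. Call a block *recent* if one of its events has age at most $c$ in $h_\lambda$, and *old* otherwise. For $\mu\in[0,1]$, form a hybrid $f$ that takes the ages of the recent blocks from $h_\lambda$ and the ages of the old blocks from $h_\mu$. We show that $L_{h_\lambda}=L_f=L_{h_\mu}$ for all $\mu$ close enough to $\lambda$.

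*Compare $f$ with $h_\lambda$.* Within a block, the age differences are the same integers in both. In $h_\lambda$, differences between distinct blocks are not integers, and ages in old blocks exceed $c$. As $\mu\to\lambda$ we have $f\to h_\lambda$. So for $\mu$ close enough to $\lambda$, those differences stay between the same consecutive integers and those ages stay above $c$. Then $f$ is a history, $f\sim h_\lambda$, and $\operatorname{cap}f=\operatorname{cap}h_\lambda$. By (2), $L_f=L_{h_\lambda}$.

*Compare $f$ with $h_\mu$.* If $x$ holds an old block, then $v(f)(x)=v(h_\mu)(x)$ by construction. If $x$ holds a recent block, then $v(f)(x)=v(h_\lambda)(x)\le c$, because $v$ takes the least age in the block. By (†), this value equals $v(h_\mu)(x)$. Thus $v(f)=v(h_\mu)$, and (3) gives $L_f=L_{h_\mu}$. ∎

### 3.3 There are few tables

The *table* of a history $h$ is
$$F_h=\{(\operatorname{cap}v(g),\,L_g) : g\sim h\}.$$
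It depends only on the shape of $h$. Put $V_c=[0,c]\cup\{\infty\}$. By Lemma 3, $F_h$ is a partial *function* from $V_c^k$ to languages, and
$$F_h(\operatorname{cap}v(h))=L_h .$$
To count tables we use the standard notions of automorphism and region.

An *automorphism* is an increasing bijection $\pi:\mathbb R\to\mathbb R$ with $\pi(0)=0$ and $\pi(t+1)=\pi(t)+1$. Put $\pi(\infty)=\infty$. We apply $\pi$ to clock values and to ages. Accordingly, it acts on a timed word by replacing each timestamp $t$ by $-\pi(-t)$.

An automorphism commutes with $\operatorname{cap}$ and preserves every comparison $t-t'\bowtie z$ with $z\in\mathbb Z$. Together with (∗), this gives:

**(5)** *$\pi h\sim h$, $\quad v(\pi h)=\pi v(h)$, $\quad L_{\pi h}=\pi L_h$, $\quad L_A(p,\pi u)=\pi L_A(p,u)$.*

Two vectors of $V_c^k$ are in the same *region* [1] if

- corresponding entries lie in the same one of the $2c+2$ sets $\{0\},(0,1),\{1\},\dots,\{c\},\{\infty\}$, and
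- the fractional parts of their finite entries are ordered in the same way, including ties.

There are at most $((2c+2)k)^k$ regions, with $0^0=1$. For a region $R$, the condition $\operatorname{cap}\nu\in R$ on a clock valuation $\nu$ is expressed by a guard with constant $c$. Indeed, once the integer parts are fixed, comparing the fractional parts of $x$ and $y$ means comparing $x-y$ with $\lfloor x\rfloor-\lfloor y\rfloor$.

**(6)** *If $\alpha,\alpha'$ are in the same region, then $\pi\alpha=\alpha'$ for some automorphism $\pi$.*

To construct $\pi$, fix $0$ and $1$, send the fractional parts of $\alpha$ to those of $\alpha'$, interpolate linearly, and extend by $\pi(t+1)=\pi(t)+1$.

**Lemma 4.** *There are at most $N$ distinct tables.*

*Proof.* Since $A$ is diagonal-free with constant $m$, it does not distinguish clock values above $m$. So we may write the languages of its configurations as $L_A(p,\beta)$ with $\beta\in V_m^\ell$. For a table $F$ and a location $p$ of $A$, put
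$$T_p=\{(\beta,\alpha)\in V_m^\ell\times\operatorname{dom}F \;:\; L_A(p,\beta)\subseteq F(\alpha)\}.$$
Each $F(\alpha)$ is a residual of $L$, hence a union of languages $L_A(p,\beta)$. Therefore
$$F(\alpha)=\bigcup_p\ \bigcup_{\beta\,:\,(\beta,\alpha)\in T_p}L_A(p,\beta).$$
So $F$ is determined by $n+1$ sets: its domain in $V_c^k$, and the sets $T_p\subseteq V_M^{\ell+k}$.

By (5), if $\alpha\in\operatorname{dom}F$, then $\pi\alpha\in\operatorname{dom}F$ and $F(\pi\alpha)=\pi F(\alpha)$. Also $L_A(p,\pi\beta)=\pi L_A(p,\beta)$. Hence all $n+1$ sets are closed under automorphisms. By (6), each is a union of regions, which leaves at most $2^r$ choices for each. ∎

### 3.4 The tables form a deterministic automaton

Define an automaton $D$ with the $k$ clocks of $B$. Its locations are the tables, and its initial location is $F_{h_\varepsilon}$. The location $F_h$ is final if $\varepsilon\in L_h$. This is well defined: by (1), either all values of a table contain $\varepsilon$ or none does.

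Consider each table $F$ and region $R\subseteq V_c^k$ for which some history $e$ satisfies
$$F_e=F\quad\text{and}\quad\operatorname{cap}v(e)\in R,$$
and fix one such $e$. For each letter $a$, use (4) to choose $Y$ with $v(ea)=v(e)[Y:=0]$, and add the rule
$$(F,\ a,\ \text{“}\operatorname{cap}\nu\in R\text{”},\ Y,\ F_{ea}).$$

Distinct regions are disjoint, so $D$ is deterministic. It has constant $c$ and, by Lemma 4, at most $N$ locations. It remains to show that $L(D)=L$.

**Claim.** *On every history $g$, the automaton $D$ has a run. If that run ends in $(F,\nu)$, then $g$ has a witness, meaning a history $h$ with*
$$F_h=F,\qquad \operatorname{cap}v(h)=\operatorname{cap}\nu,\qquad L_h=L_g .$$

*Proof.* We use induction on the construction of $g$. The empty history is its own witness. If $h$ is a witness for $g$, then $h+d$ is a witness for $g+d$, by (4) and because $h+d\sim h$.

Now let $h$ be a witness for $g$, and consider $ga$. Let $R$ be the region of $\operatorname{cap}\nu$. The existence of $h$ shows that some history $e$ was fixed for $(F,R)$. So $D$ reads $a$ and moves to $(F_{ea},\nu[Y:=0])$.

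By (6), choose $\pi$ taking $\operatorname{cap}v(e)$ to $\operatorname{cap}\nu$, and put $h'=\pi e$. By (5), $F_{h'}=F$ and $\operatorname{cap}v(h')=\operatorname{cap}\nu$. Since $F$ is a function,
$$L_{h'}=F(\operatorname{cap}\nu)=L_h=L_g,$$
and hence $L_{h'a}=L_{ga}$. Since $h'a=\pi(ea)$, (5) also gives
$$F_{h'a}=F_{ea},\qquad v(h'a)=\pi\big(v(e)[Y:=0]\big)=v(h')[Y:=0].$$
Thus $h'a$ is a witness for $ga$. ∎

Given a timed word $w$, let $g$ be the history with last age $0$ such that $g\cdot\varepsilon=w$, and let $h$ be a witness for $g$. Then
$$w\in L(D)\iff F_h\text{ is final}\iff\varepsilon\in L_h=L_g\iff w\in L .$$
This proves Theorem 2. ∎

The choices made in defining $D$ need not be effective, because the algorithm of Theorem 1 uses only the existence of $D$.

## 4. Register automata

The counting argument alone proves the companion theorem of [6].

A *register automaton* reads letters paired with data values from a countably infinite set. Its registers initially hold $\bot$. A rule tests a Boolean combination of equalities among the registers, the input value and $\bot$, and then stores the input value in a set of registers. Determinism is defined as before.

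**Theorem 5** ([6]). *Given a nondeterministic one-register automaton $A$ and $k\in\mathbb N$, it is decidable whether $L(A)$ is recognised by a deterministic automaton with $k$ registers.*

*Proof.* Inclusion of a register automaton in a one-register automaton is decidable [9, Appendix A]. Inclusion in a deterministic automaton is decidable by complementation, product and the emptiness test of [9]. So it again suffices to bound the number of locations.

Let $A$ have $n$ locations, and let $B$ be an equivalent deterministic $k$-register automaton with a run on every word. For a location $q$ of $B$, let $F_q$ be the map $\nu\mapsto L_B(q,\nu)$, restricted to those $\nu$ for which $(q,\nu)$ is reachable.

The values of $F_q$ are residuals of $L(A)$, hence unions of languages $L_A(p,u)$. Permutations of the data values preserve runs, and tuples of the same equality type are related by such a permutation. So the proof of Lemma 4 applies, with equality types in place of regions. There are at most $r=(k+2)^{k+1}$ equality types of $(k+1)$-tuples of data values and $\bot$. Hence there are at most $2^{(n+1)r}$ distinct maps $F_q$.

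Keep one representative location for each map. Replace the initial location and the target of every rule by their representatives. The result is still deterministic.

If $(q,\nu)$ is reachable in $B$ and $F_q=F_{q'}$, then $(q',\nu)$ is reachable in $B$ and has the same language. By induction, after a word $w$ the new automaton is in a configuration that is reachable in $B$ and whose language in $B$ is $w^{-1}L(A)$. It therefore recognises $L(A)$. ∎

## References

1. R. Alur and D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126 (1994), 183–235.
2. B. Bérard, A. Petit, V. Diekert and P. Gastin. Characterization of the expressive power of silent transitions in timed automata. *Fundamenta Informaticae* 36 (1998), 145–182.
3. M. Bojańczyk and S. Lasota. A machine-independent characterization of timed languages. *ICALP 2012*, LNCS 7392, 92–103.
4. L. Clemente, S. Lasota and R. Piórkowski. Timed games and deterministic separability. *ICALP 2020*. arXiv:2004.12868.
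5. L. Clemente, S. Lasota and R. Piórkowski. Determinisability of one-clock timed automata. *CONCUR 2020*. arXiv:2007.09340.
6. L. Clemente, S. Lasota and R. Piórkowski. Determinisability of register and timed automata. *Logical Methods in Computer Science* 18(2) (2022), 9:1–9:37. arXiv:2104.03690.
7. K. Doveri, P. Ganty and B. Srivathsan. A Myhill-Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104 (2026).
8. O. Finkel. Undecidable problems about timed automata. *FORMATS 2006*. arXiv:0712.1363.
9. M. Kaminski and N. Francez. Finite-memory automata. *Theoretical Computer Science* 134 (1994), 329–363.
10. J. Ouaknine and J. Worrell. On the language inclusion problem for timed automata: closing a decidability gap. *LICS 2004*, 54–63.
11. S. Tripakis. Folk theorems on the determinization and minimization of timed automata. *Information Processing Letters* 99 (2006), 222–226.
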